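\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Qv}{\mathbb Q_v}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\Qvb}{\overline{\mathbb Q}_v}
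\newcommand{\kb}{\overline k}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bK}{\mathbf K}
\newcommand{\wt}{\widetilde}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Admissible morphisms and Kottwitz triples\\ for Shimura varieties at an arbitrary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary Shimura datum $(G,X)$ and an arbitrary prime $p$, we determine which admissible morphisms of Langlands and Rapoport are special, which stable conjugacy classes belong to admissible pairs, and which Kottwitz triples these pairs produce. The earlier general results required $G$ to be quasi-split at $p$. An admissible morphism is special exactly when its Frobenius homomorphism is conjugate to one defined over $\Qp$. We classify the data for which this always happens: beyond the quasi-split case there are only a Drinfeld, an orthogonal and a unitary family. The two effectivity statements hold without exception. The main tool is a local-global principle which produces admissible morphisms without using special points. It also shows that every class in $B(G,\{\mu\})$ is attained by an admissible morphism.
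\end{abstract}

\tableofcontents

\section{Introduction}

Let $(G,X)$ be a Shimura datum, $p$ a prime and $\bK_p\subset G(\Qp)$ a parahoric subgroup. The conjecture of Langlands and Rapoport \cite{LR87}, in the form given to it for parahoric level in \cite{Rap05}, describes the points of a suitable integral model by a bijection
\[
\mathcal S_{\bK_p}(G,X)(\overline{\mathbb F}_p)\ \simeq\ \bigsqcup_{[\phi]}\ \varprojlim_{\bK^p}\ I_\phi(\Q)\backslash X_p(\phi)\times X^p(\phi)/\bK^p .
\]
The index $\phi$ is an \emph{admissible morphism} from the quasi-motivic Galois gerb $\fQ$ to the neutral gerb $\fG_G$. It stands for an isogeny class, $I_\phi$ for its automorphism group, and the restriction $\phi^\Delta$ of $\phi$ to the kernel of $\fQ$ for its Frobenius endomorphisms. A special Shimura sub-datum $(T,h)$ defines a morphism $\phi_{T,h}$. The conjugates of these morphisms are called \emph{special}, and stand for the isogeny classes with a CM lift. Points over $\mathbb F_{p^n}$ are governed by \emph{admissible pairs} $(\phi,\epsilon)$ of level $n$, where $\epsilon\in I_\phi(\Q)$. Such a pair is \emph{nested} if $\phi=\phi_{T,h}$ and $\epsilon\in T(\Q)$.

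Three group-theoretic questions lie between the conjecture and a formula for the number of points. Which admissible morphisms are special? Which stable conjugacy classes contain the element $\epsilon$ of an admissible pair? Which Kottwitz triples $(\gamma_0;\gamma,\delta)$ come from admissible pairs, and from how many? For hyperspecial level they are the subject of \cite[\S5]{LR87}. Lee \cite[Thm.~1.1]{Lee16} treats parahoric level when $p>2$, $(G,X)$ satisfies the Serre condition, $G$ is classical, and $G_{\Qp}$ is quasi-split and tamely ramified. For the last two questions he also assumes that $\bK_p$ is special maximal, that $G^{\der}$ is simply connected, and that $\gamma_0$ is bounded away from $p$.

We answer all three questions with no hypothesis. When $G_{\Qp}$ is not quasi-split, the class of $\epsilon$ need not meet $G(\Q)$. We therefore work with \emph{stable classes}, which include those of all inner forms of $G$, and with the corresponding version of Kottwitz triples, called \emph{Kottwitz parameters} (\S\ref{sec:pairs}). Let $\{\mu\}$ be the conjugacy class of the Hodge cocharacters, and $L_n$ the unramified extension of $\Qp$ of degree $n$.

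\begin{mainthm}\label{thm:A}
Let $(G,X)$ be any Shimura datum and $p$ any prime.

(1) Every special morphism is admissible. An admissible morphism $\phi$ is special if and only if $\phi^\Delta$ is conjugate under $G(\Qpb)$ to a homomorphism defined over $\Qp$. An admissible pair is conjugate to a nested pair if and only if its stable class occurs in $G(\Qp)$.

(2) A stable class is that of an admissible pair of level $n$ if and only if it is elliptic over $\R$, occurs in $G(\Ql)$ for every $\ell\ne p$, and is at $p$ the norm of some $\delta\in G(L_n)$ with $[\delta]\in B(G,\{\mu\})$.

(3) A Kottwitz parameter comes from an admissible pair if and only if its Kottwitz invariant vanishes. In particular, let $G^{\der}$ be simply connected. Then a Kottwitz triple $(\gamma_0;\gamma,\delta)$ with $[\delta]\in B(G,\{\mu\})$ comes from an admissible pair if and only if its Kottwitz invariant is trivial, and in that case it comes from exactly
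\[
\big|\ker\big(\ker^1(\Q,\Cent_G(\gamma_0))\to H^1(\Q,G^{\ab})\big)\big|
\]
conjugacy classes of pairs.
\end{mainthm}

The count for general $G$ is in Theorem \ref{thm:kottwitz}. For classes which meet $G(\Q)$, Corollary \ref{cor:star} turns (2) into a condition on cocharacters.

It would be natural to hope that every admissible morphism is special. This is false, as an example in \cite[\S7]{LR87} already shows (see also \cite[\S10]{Rap05}). Our second theorem gives the exact range in which it is true.

Write $G^{\ad}_{\Qp}$ as a product of $\Qp$-simple groups $H=\Res_{F/\Qp}H_0$, with $H_0$ absolutely simple. Call $H$ \emph{active} if $\mu$ has non-trivial projection to $H$. We single out three types of active factors. In each of them $\mu$ is required to be non-trivial on exactly one simple factor of $H_{\Qpb}$, and to be $(1,0,\dots,0)$ or its inverse there.
\begin{itemize}\itemsep0pt
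\item \emph{Drinfeld type:} $H_0=\mathrm{PGL}_1(\mathcal D)$ for a central division algebra $\mathcal D$ of degree $N\geq2$, and the $\sigma$-centralizer of the basic class in $B(H,\{\mu\})$ is $\Res_{F/\Qp}\mathrm{PGL}_N$.
\item \emph{Orthogonal type:} $H_0$ is the adjoint group of a quadratic space of dimension at least $5$, and is not quasi-split.
\item \emph{Unitary type:} $H_0$ is the adjoint group of a hermitian space of even dimension at least $4$ over a quadratic field extension of $F$, and is not quasi-split.
\end{itemize}

\begin{mainthm}\label{thm:B}
(1) Every admissible morphism is special if and only if each $\Q$-simple factor of $G^{\ad}$ satisfies one of the following conditions:
\begin{itemize}\itemsep0pt
\item[(I)] all its active factors are quasi-split;
\item[(II)] all its active factors are of Drinfeld type;
\item[(III)] it has exactly one active factor, and this is of orthogonal or unitary type.
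\end{itemize}

(2) Every admissible pair is conjugate to a nested pair if and only if all active factors of $G^{\ad}_{\Qp}$ are quasi-split.
\end{mainthm}

For example, take a hermitian space over a CM field of signature $(m,1)$, or a quadratic space over a totally real field of signature $(m,2)$ with $m\ge3$, at one real place, and definite at the others. For the associated Shimura data all admissible morphisms are special at every prime. On the other hand, for an inner form of $\mathrm{GSp}_{2g}$ over $\Q$ which is not split at $p$, they are all special if and only if $g\le2$.

Non-special morphisms cannot be obtained from special points, so Theorems \ref{thm:A} and \ref{thm:B} need another construction. We give one in Theorem \ref{thm:exist}. It has the following consequence for Newton strata.

\begin{mainthm}\label{thm:C}
Let $[b]\in B(G,\{\mu\})$ and let $T_p$ be a maximal torus of the $\sigma$-centralizer $J_b$. There is an admissible morphism $\phi$ with class $[b]$ at $p$ such that $T_p$ is, up to conjugacy, the base change of a maximal torus of $I_\phi$. The class $[b]$ is attained by a special morphism if and only if the Newton homomorphism $\nu_b$ is conjugate to one defined over $\Qp$.
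\end{mainthm}

We now compare these statements with earlier work. At hyperspecial level, the theory of \cite{LR87} was extended to arbitrary Shimura data by Kisin \cite{Kis17} and by Kisin, Shin and Zhu \cite{KSZ}. In \cite{Lee18}, Lee weakens the tameness assumption of \cite{Lee16} and drops the one on $G^{\der}$, but keeps $G_{\Qp}$ quasi-split. The geometric counterpart of speciality is the existence of CM lifts. It was studied, for Hodge type and $G_{\Qp}$ quasi-split, in \cite{KMS22}, \cite{Zho20} and \cite{vH24}. The construction of special points from a rational Newton homomorphism is due to Kisin, Madapusi Pera and Shin \cite{KMS22}, following \cite{LR87}.

For groups which are not quasi-split at $p$, Shen and Wu \cite[Thm.~4.1]{SW26} prove that \emph{basic} admissible morphisms are special. This is the case of Theorem \ref{thm:A}(1) in which $\phi^\Delta$ is central. Chi and Haines \cite{CH25} use Kottwitz triples with $\gamma_0$ in an inner form of $G$, for the simple Shimura varieties of Kottwitz. The Drinfeld type is the one found by Kottwitz \cite[\S6]{Kot97} in his classification of the pairs $(G,\{\mu\})$ with a single Newton point.

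We make some comments on the scope of the results. They are group-theoretic, and we prove nothing about integral models. At $p$ we define admissibility by the condition $[b]\in B(G,\{\mu\})$, as in \cite[\S9]{Rap05}, so that nothing depends on $\bK_p$. By He's theorem \cite[Thm.~A]{He16}, this condition is equivalent, for every parahoric $\bK_p$, to the condition $X(\{\mu\},b)_{\bK_p}\neq\emptyset$ of \cite{Lee16}. That theorem is stated for tamely ramified groups, which covers the setting of \cite{Lee16}, and it is not used in our proofs. Signs are those of \cite{LR87} and \cite{Lee16}.

The article is organized as follows. Section \ref{sec:gerbs} fixes the formalism of gerbs and admissible morphisms. Section \ref{sec:local} contains the local theory at $p$. In Section \ref{sec:special} we prove the criterion for speciality and the local-global principle, and deduce Theorems \ref{thm:B}(1) and \ref{thm:C}. Section \ref{sec:pairs} deals with pairs and triples. A computation with root systems is left to the appendix.

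\medskip\noindent\textbf{Notations.}
We fix embeddings $\Qb\to\Qvb$, and write $\Gamma=\Gal(\Qb/\Q)\supset\Gamma_v$ and $\Gamma_\infty=\{1,\iota\}$. The letter $\ell$ denotes a prime different from $p$. The completion of the maximal unramified extension of $\Qp$ is $L$, with Frobenius $\sigma$. For a $\Qp$-torus $T$ and $\lambda\in X_*(T)$, the $\Gamma_p$-average of $\lambda$ is $\bar\lambda$.

Let $\rho:\wt G\to G$ be the simply connected cover of $G^{\der}$. If $I\subset G$ is a connected reductive subgroup of maximal rank, then $\wt I=\rho^{-1}(I)$ is connected and $\pi_1(\wt I)=\ker(\pi_1(I)\to\pi_1(G))$. The class $\{\mu\}$ is minuscule, and $w_X=\mu_h+\iota\mu_h$ is central. A special datum $(T,h)$ consists of a maximal $\Q$-torus $T\subset G$ and an $h\in X$ factoring through $T_\R$.

\section{Galois gerbs and admissible morphisms}\label{sec:gerbs}

\subsection{Galois cohomology.}
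For a connected reductive $\Q$-group $H$ there are functorial maps $H^1(\Qv,H)\to(\pi_1(H)_{\Gamma_v})_{\mathrm{tors}}$. They are additive with respect to twisting and bijective for finite $v$, and they form an exact sequence
\begin{equation}\label{eq:kot}
H^1(\Q,H)\longrightarrow\bigoplus_v H^1(\Qv,H)\longrightarrow\pi_1(H)_\Gamma
\end{equation}
(\cite[\S\S1--2]{Kot86}, \cite[\S5]{Bor98}). If $H$ is semisimple and simply connected, then $H^1(\Qv,H)=1$ for finite $v$, and $H^1(\Q,H)\to H^1(\R,H)$ is bijective \cite[Ch.~6]{PR94}. The next lemma is well known; compare \cite[Lemma 5.13]{LR87}.

\begin{lem}\label{lem:coh}
(1) If $G^{\der}$ is simply connected, a class in $H^1(\Q,G)$ which is trivial in $H^1(\Q,G^{\ab})$ and in $H^1(\R,G)$ is trivial.

(2) Let $S$ be a $\Q$-torus such that $\iota$ acts by $-1$ on $X_*(S)$. Then $\ker^2(\Q,S)=0$, and $H^1(\Q,S)\to H^1(\R,S)\oplus H^1(\Qp,S)$ is surjective.
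\end{lem}

\begin{proof}
(1) The class comes from some $x\in H^1(\Q,\wt G)$, and $x_\infty$ is the boundary of an element $d\in G^{\ab}(\R)$. The boundary map is locally constant, so by real approximation we may take $d\in G^{\ab}(\Q)$. Then $x$ is the boundary of $d$, by the Hasse principle for $\wt G$.

(2) By Chebotarev's theorem there is a prime $\ell$ whose Frobenius acts by $-1$ on $X_*(S)$, so that $S_{\Ql}$ is anisotropic. This implies $\ker^2(\Q,S)=0$ \cite[Prop.~6.12]{PR94}. It also implies that $H^1(\Ql,S)=X_*(S)_{\Gamma_\ell}$ surjects onto $X_*(S)_\Gamma$, and the last assertion follows from \eqref{eq:kot}.
\end{proof}

\subsection{Subgerbs.}\label{ss:subgerbs}
Let $k$ be $\Q$ or $\Qv$, and $\fG_G=G(\kb)\rtimes\Gal(\kb/k)$. The image in $\Gal(\kb/k)$ of an element $e$ of a gerb is denoted by $\bar e$. Let $\theta:\fE\to\fG_G$ be a morphism from a (pro-)Galois gerb whose kernel is a (pro-)torus, and $\theta^\Delta$ its restriction to the kernel. Conjugation by $\theta(\fE)$ gives a $k$-structure to the centralizer of $\theta^\Delta$. The resulting $k$-group is $\Aut(\theta)$.

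By a \emph{subgerb} of $\fG_G$ we always mean an open subgroup $\fJ$ which maps onto $\Gal(\kb/k)$ and whose kernel is $I(\kb)$, for a connected reductive subgroup $I\subset G_{\kb}$ of maximal rank. It defines an outer Galois action on $I$. Hence it defines a $k$-structure on $Z(I)$, a Galois action on $\pi_1(I)$, and a quasi-split $k$-form $I^*$ of $I$. Each Galois automorphism of $I^*(\kb)=I(\kb)$ is conjugation by some element of $\fJ$. For $k=\Q$ we write $\fJ(v)\subset\fG_G(v)$ for the localization at $v$.

A subgerb $\fT$ is \emph{toral} if its kernel $T$ is a torus. Then $T$ is a $k$-torus, and $\fT$ consists of all $x\in\fG_G$ which act on $T(\kb)$ as $\bar x$ does.

Suppose that $\theta$ has values in $\fJ$ and that $\theta^\Delta$ is central in $I$. Then $\theta$ defines a $k$-form ${}_\theta I\subset\Aut(\theta)$ of $I$. The morphisms to $\fJ$ with the same restriction to the kernel are the twists $a\theta:e\mapsto a_{\bar e}\theta(e)$ by cocycles $a$ of ${}_\theta I$. Their $I(\kb)$-conjugacy classes correspond to the elements of $H^1(k,{}_\theta I)$. A maximal $k$-torus $T$ of ${}_\theta I$ defines the toral subgerb $T(\kb)\theta(\fE)$ of $\fJ$.

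We say that $\fJ$ \emph{transfers to $G$} if it is conjugate to $\fG_H$ for a $k$-subgroup $H\subset G$. It is the same to say that $\fJ$ contains a conjugate of the trivial section $1\rtimes\Gal(\kb/k)$. We shall use the following result of Kottwitz \cite[Cor.~2.2]{Kot82}.
\begin{itemize}
\item[(T)] If $G$ is quasi-split, every Galois-stable conjugacy class of $\kb$-embeddings of a $k$-torus as a maximal torus of $G$ contains an embedding defined over $k$. In other words, every toral subgerb transfers to $G$.
\end{itemize}

\begin{lem}\label{lem:approx}
Let $\fJ$ be a subgerb over $\Q$, let $V$ be a finite set of places, and let $\fT_v\subset\fJ(v)$ be toral subgerbs for $v\in V$. There is a toral subgerb $\fT\subset\fJ$ such that $\fT(v)$ is $I(\Qvb)$-conjugate to $\fT_v$ for all $v\in V$.
\end{lem}

\begin{proof}
By (T) for $I^*_{\Qv}$, we may conjugate $\fT_v$ so that its kernel $T_v$ is a $\Qv$-subtorus of $I^*$. The $I^*(\Qv)$-conjugates of the regular elements of $\mathrm{Lie}\,T_v$ form an open subset of $\mathrm{Lie}\,I^*_{\Qv}$. By weak approximation there is thus a maximal $\Q$-torus $T\subset I^*$ which is $I^*(\Qv)$-conjugate to $T_v$ for all $v\in V$. Let $\fT$ be the group of all $x\in\fJ$ which act on $T$ as $\bar x$ does.
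\end{proof}

\subsection{Kottwitz map and Newton map.}
Let $\fG_\ell=\Gamma_\ell$. Let $\fG_\infty=\la\C^\times,w\ra$ be the weight gerb, and $\fG_p$ the Dieudonn\'e gerb, whose kernel $\mathbb D$ has character group $\Q$. For $G$ connected reductive over $\Qp$, the conjugacy classes of morphisms $\theta:\fG_p\to\fG_G$ correspond functorially to the elements $[\theta]$ of $B(G)$ (\cite[\S5]{LR87}, \cite{Kot97}, \cite{Kot14}). Each $\theta$ has an unramified conjugate. This is given by an element $b\in G(L)$, and for it $\theta^\Delta=-\nu_b$ and $\Aut(\theta)=J_b$. In general we put $\nu_\theta=-\theta^\Delta$.

We use the following facts from \cite{Kot85} and \cite{Kot97}. The Kottwitz homomorphism $w_G$ on $G(L)$ induces $\kappa:B(G)\to\pi_1(G)_{\Gamma_p}$, which extends the above map on $H^1(\Qp,G)$. A class is determined by $\kappa$ and the conjugacy class of $\nu$. For $\Qp$-rational characters $\chi$ of $G$ one has $\la\kappa(\theta),\chi\ra=\la\nu_\theta,\chi\ra$. For a torus $T$ the map $\kappa$ is bijective. For $\lambda\in X_*(T)$ we denote by $\theta_\lambda:\fG_p\to\fG_T$ a morphism with $\kappa(\theta_\lambda)=\lambda$; its Newton homomorphism is $\bar\lambda$.

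The set $B(G,\{\mu\})$ consists of the classes with $\kappa=\mu^\natural$ and $\nu\preceq\mu^\diamond$. Here $\mu$ and $\nu$ are taken dominant, $\mu^\natural$ is the image of $\mu$ in $\pi_1(G)_{\Gamma_p}$, and $\mu^\diamond$ is its average for the Galois action on the based root datum. This set is non-empty and maps bijectively to $B(G^{\ad},\{\mu\})$ \cite[\S6]{Kot97}.

\subsection{The quasi-motivic Galois gerb.}
The pro-Galois gerb $\fQ$ has a pro-torus $Q$ as kernel, and comes with morphisms $\zeta_v:\fG_v\to\fQ(v)$. We need only two of its properties (\cite[\S B2]{Rei97}; see also \cite[\S3.1]{Kis17} and \cite{Lee16}). Let $T$ be a $\Q$-torus.
\begin{itemize}
\item[(Q1)] The map $f\mapsto(f\zeta_\infty^\Delta,f\zeta_p^\Delta)$ is a bijection from $\mathrm{Hom}_\Q(Q,T)$ onto the set of pairs $(f_\infty,f_p)\in X_*(T)^{\Gamma_\infty}\times X_*(T)_\Q^{\Gamma_p}$ such that $f_\infty+2f_p$ has $\Gamma$-average zero. In particular, $f$ factors through every $\Q$-subtorus through which $f_\infty$ and $f_p$ factor.
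\item[(Q2)] For $\lambda\in X_*(T)$ there is a morphism $\psi_{T,\lambda}:\fQ\to\fG_T$, functorial in $(T,\lambda)$. Its composites with $\zeta_\ell$, $\zeta_p$ and $\zeta_\infty$ are conjugate, respectively, to the trivial section, to $\theta_\lambda$, and to the morphism $z\mapsto(\lambda+\iota\lambda)(z)$, $w\mapsto\lambda(-1)\rtimes\iota$.
\end{itemize}

\subsection{Admissible morphisms.}
For a special datum $(T,h)$, let $\phi_{T,h}$ be the composite of $\psi_{T,\mu_h}$ with $\fG_T\subset\fG_G$. Let $\xi_\ell$ be the trivial section of $\fG_G(\ell)$. For $h\in X$, let $\xi_h:\fG_\infty\to\fG_G(\infty)$ be given by $z\mapsto w_X(z)$, $w\mapsto\mu_h(-1)\rtimes\iota$. Its conjugacy class does not depend on $h$. A morphism $\theta_v:\fG_v\to\fG_G(v)$ is \emph{locally admissible} if it is conjugate to $\xi_\ell$ (for $v=\ell$), is conjugate to $\xi_h$ (for $v=\infty$), or has class in $B(G,\{\mu\})$ (for $v=p$).

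For morphisms $\phi,\phi_0:\fQ\to\fG_G$ we write $\phi\equiv\phi_0$ if $\phi(q)=\rho(c(q))\phi_0(q)$ for a continuous map $c:\fQ\to\wt G(\Qb)$ which is algebraic on the kernel and satisfies $c(qq')=c(q)\cdot{}^{\phi_0(q)}c(q')$. This is an equivalence relation, and $\Int(\rho(g))\circ\phi\equiv\phi$ for $g\in\wt G(\Qb)$.

\begin{defn}
A morphism $\phi:\fQ\to\fG_G$ is \emph{admissible} if
\begin{itemize}\itemsep0pt
\item[(A1)] $\phi\equiv\phi_0$ for some special morphism $\phi_0$;
\item[(A2)] $\phi\zeta_v$ is locally admissible for every place $v$.
\end{itemize}
We put $I_\phi=\Aut(\phi)$.
\end{defn}

Condition (A1) is Kisin's condition on the abelianization \cite[(3.3.6)]{Kis17}, written out in terms of cocycles. If $G^{\der}$ is simply connected, it says that the image of $\phi$ in $\fG_{G^{\ab}}$ is conjugate to $\psi_{G^{\ab},\mu}$.

Choose a $z$-extension $1\to Z'\to G'\to G\to1$. Thus $Z'$ is a central induced torus and $G'^{\der}=\wt G$. Take $h\in X$ and lift $\mu_h$ to the preimage of a maximal $\R$-torus through which $h$ factors. This gives a Shimura datum $(G',X')$ over $(G,X)$. Since $G'(\R)\to G(\R)$ is surjective, so is $X'\to X$. Hence special data and special morphisms lift to $(G',X')$. Locally admissible morphisms lift to locally admissible ones; at $p$ this is because $B(G',\{\mu'\})=B(G,\{\mu\})$.

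\begin{lem}\label{lem:z}
(1) If $\phi_1$ satisfies (A1), then $\phi$ satisfies (A1) if and only if some conjugate of $\phi$ is $\equiv\phi_1$.

(2) The admissible morphisms for $(G,X)$ are the images of the admissible morphisms for $(G',X')$.
\end{lem}

\begin{proof}
If $\phi=\rho(c)\phi_0$ and $\phi_0'$ is a special lift of $\phi_0$, then $\phi'=c\phi_0'$ is a lift of $\phi$ which satisfies (A1). Two morphisms to $\fG_{G'}$ which satisfy (A1) have, after conjugation, the same image in $\fG_{G'^{\ab}}$. They then differ by a cocycle with values in $\wt G$. This proves (1).

For (2), images of admissible morphisms are clearly admissible. Let $\phi$ be admissible and $\phi'$ the lift just constructed. Let $\theta'_v$ be a locally admissible lift of $\phi\zeta_v$. Then $\theta_v'$ and $\phi'\zeta_v$ differ by a cocycle $\fG_v\to Z'(\Qvb)$. Both have image in $\fG_{G'^{\ab}}(v)$ conjugate to $\psi_{G'^{\ab},\mu'}\zeta_v$, and $Z'\to G'^{\ab}$ has finite kernel. So the cocycle is trivial on the kernel of $\fG_v$. It is then a coboundary, as $H^1(\Qv,Z')=0$.
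\end{proof}

\begin{lem}\label{lem:infty}
(1) Let $\theta:\fG_\infty\to\fT$ be locally admissible, where $\fT\subset\fG_G(\infty)$ is toral with kernel $T$, and let $\lambda\in X_*(T)\cap\{\mu\}$. Let $h\in X$ factor through the maximal torus $T_h$ of $G_\R$. Then $(\fT,\theta,\lambda)$ is conjugate under $G(\C)$ to $(\fG_{T_h},\xi_h,\mu_h)$. In particular, $\iota$ acts by $-1$ on $X_*(\wt T)$, and $\lambda+\iota\lambda=w_X$.

(2) Two locally admissible morphisms with values in a subgerb $\fJ\subset\fG_G(\infty)$ with kernel $I$ are conjugate under $I(\C)$.
\end{lem}

\begin{proof}
The group $G_h=\Aut(\xi_h)$ is the inner form of $G_\R$ which is compact modulo its center, and $T_h$ is a maximal torus of it. All maximal $\R$-tori of $G_h$ are conjugate under $G_h(\R)$, and all elements of their Weyl groups are represented in $G_h(\R)$. For (1), conjugate $\theta$ to $\xi_h$. Then $T$ is a maximal $\R$-torus of $G_h$, and we conjugate further by $G_h(\R)$, which fixes $\xi_h$.

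For (2), we may suppose that the two morphisms are $\xi_h$ and $g\xi_hg^{-1}$. Then $I$ and $g^{-1}Ig$ are $\R$-subgroups of $G_h$. Choose maximal $\R$-tori $T$ and $T'$ in them. After multiplying $g$ on the left by an element of $I(\C)$, we have $gT'g^{-1}=T$. By the facts just recalled, $g\in T(\C)G_h(\R)$, and the assertion follows.
\end{proof}

\section{Maximal tori of $\sigma$-centralizers and the set $B(G,\{\mu\})$}\label{sec:local}

In this section $G$ is a connected reductive group over $\Qp$, and $\{\mu\}$ is a minuscule conjugacy class of cocharacters.

\subsection{Toral pairs.}
A \emph{toral pair} $(\theta,T)$ consists of a morphism $\theta:\fG_p\to\fG_G$ and a maximal $\Qp$-torus $T$ of $\Aut(\theta)$. Let $\fT=T(\Qpb)\theta(\fG_p)$, and let $A$ be the maximal split subtorus of $T$. Then $\nu=\nu_\theta$ lies in $X_*(A)_\Q$.

A base $\Delta$ of the roots of $(G,T)$ is \emph{adapted} if $\nu$ is dominant, and if there is a dominant $\eta\in X_*(A)_\Q$ such that the roots vanishing on $\eta$ are trivial on $A$. One obtains such a base by taking $\eta$ generic and close to $\nu$. Fix one, let $\mu\in X_*(T)$ be the dominant member of $\{\mu\}$, and let $\Delta_T\subset\Delta$ be the set of simple roots trivial on $A$.

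An element $\tau\in\Gamma_p$ fixes $\eta$. So it acts on $X_*(T)$ as $w_\tau\tau^*$, where $\tau^*$ is the action on the based root datum of $G$ and $w_\tau$ lies in the Weyl group of $\Delta_T$. It follows that $\Delta_T$ is $*$-stable, and that $X_*(A)_\Q$ consists of the $*$-invariant vectors killed by $\Delta_T$.

For a $*$-orbit $O\subset\Delta$, let $\omega_O$ be the sum of the fundamental weights attached to $O$, taken in the rational span of the roots. Pairing with $\omega_O$ induces a homomorphism $\pi_1(G)_{\Gamma_p}\to\Q/\Z$. We call $O$ \emph{split} if $O\not\subset\Delta_T$. In that case $\omega_O$ is invariant under the Galois action on $X^*(T)_\Q$. An element of $X_*(A)_\Q$ is determined by its pairings with the $\omega_O$ for split $O$ and with the $\Qp$-rational characters of $G$.

We shall repeatedly use that inverse Cartan matrices have non-negative entries, which are positive on each connected component. In particular, a combination of the coroots of a subset $\Delta'\subset\Delta$ which pairs non-negatively with $\Delta'$ has non-negative coefficients.

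\begin{lem}\label{lem:ineq}
Suppose that $\kappa(\theta)=\mu^\natural$. Then $[\theta]\in B(G,\{\mu\})$ if and only if $\la\nu,\omega_O\ra\le\la\mu,\omega_O\ra$ for all split $O$. In particular, $[\theta_\lambda]\in B(G,\{\mu\})$ for every maximal $\Qp$-torus $T\subset G$ and every $\lambda\in X_*(T)\cap\{\mu\}$.
\end{lem}

\begin{proof}
Write $\mu^\diamond-\nu=\sum c_\alpha\alpha^\vee$. The coefficients are constant on orbits, and the stated inequalities say that $c_\alpha\ge0$ for $\alpha\notin\Delta_T$. If they hold, then $\sum_{\alpha\in\Delta_T}c_\alpha\alpha^\vee$ pairs non-negatively with $\Delta_T$, because $\mu^\diamond-\nu$ does and distinct simple roots and coroots pair non-positively. So all $c_\alpha$ are non-negative. For the last assertion, note that $\la\bar\lambda,\omega_O\ra=\la\lambda,\omega_O\ra\le\la\mu,\omega_O\ra$ for split $O$.
\end{proof}

\begin{lem}\label{lem:cong}
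Suppose that the embedding $A_{\Qpb}\to G_{\Qpb}$ is conjugate to one defined over $\Qp$; this holds if $\fT$ transfers to $G$. Then $\la\nu,\omega_O\ra\equiv\la\kappa(\theta),\omega_O\ra\pmod\Z$ for all split $O$.
\end{lem}

\begin{proof}
After conjugation, $A$ is a split $\Qp$-subtorus of $G$, and $\fT\subset\fG_M$ for $M=\Cent_G(A)$. A multiple of $\omega_O$ is a $\Qp$-rational character of $M$. Hence $\la\nu,\omega_O\ra=\la\kappa_M(\theta),\omega_O\ra$, and $\kappa_M(\theta)$ maps to $\kappa(\theta)$.
\end{proof}

The next proposition takes the place of \cite[Lemma 5.11]{LR87} and of its extension in \cite{Lee16}. It is a minuscule case of the converse to Mazur's inequality, and for tori which transfer to $G$ it is essentially contained in \cite[\S1.1]{KMS22}. We give a direct proof, which uses neither buildings nor a transfer of $T$.

\begin{prop}\label{prop:lambda}
Let $[\theta]\in B(G,\{\mu\})$, and suppose that $\la\mu-\nu,\omega_O\ra\in\Z$ for all split $O$. Then there is $\lambda\in X_*(T)\cap\{\mu\}$ with $\bar\lambda=\nu$.
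\end{prop}

\begin{proof}
For $\lambda$ in the Weyl orbit of $\mu$ and $O$ split, $n_O(\lambda)=\la\lambda-\nu,\omega_O\ra$ is an integer. Consider the $\lambda$ with $n_O(\lambda)\ge0$ for all split $O$. By Lemma \ref{lem:ineq}, $\mu$ is one of them. Choose one which is minimal for the dominance order. Let $\Delta'$ be the union of $\Delta_T$ and of the split orbits with $n_O(\lambda)\geq1$.

If $\la\lambda,\alpha\ra>0$ for some $\alpha\in\Delta'$, then $s_\alpha\lambda=\lambda-\alpha^\vee$ because $\lambda$ is minuscule, and this contradicts minimality. So $\la\lambda,\alpha\ra\le0$ for all $\alpha\in\Delta'$.

Let $\lambda^\diamond$ be the $*$-average of $\lambda$, and write $\lambda^\diamond-\nu=\sum c_\alpha\alpha^\vee$. If $\alpha$ lies in a split orbit $O$, then $|O|c_\alpha=n_O(\lambda)$. So $c_\alpha=0$ for $\alpha\notin\Delta'$. Since $\Delta'$ is $*$-stable and $\nu$ is dominant, $\lambda^\diamond-\nu$ pairs non-positively with $\Delta'$. Therefore all $c_\alpha$ are non-positive, and $n_O(\lambda)=0$ for all split $O$. Thus $\bar\lambda$ and $\nu$ have the same pairings with these $\omega_O$. They also have the same pairings with the rational characters of $G$, as $\kappa(\theta)=\mu^\natural$.
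\end{proof}

\subsection{The invariants of the inner form.}
Let $H$ be a $\Qp$-simple factor of $G^{\ad}$, and $H^*$ its quasi-split inner form; we take $H^*=H$ if $H$ is quasi-split. Let $u$ be a cocycle of $H^*$ which defines $H$, and $c\in\pi_1(H)_{\Gamma_p}$ its class. For a $*$-orbit $O$ of simple roots of $H$, define
\[
a_O=\la\mu,\omega_O\ra,\qquad d_O\in[0,1),\quad d_O\equiv-\la c,\omega_O\ra\pmod\Z .
\]
If $H$ is active, then all $a_O$ are positive; otherwise they are all zero. Such numbers are used to describe Newton points in \cite{Cha00} and \cite{HN18}.

\begin{lem}\label{lem:d}
(1) $H$ is quasi-split if and only if $d_O=0$ for all $O$.

(2) Let $(\theta,T)$ be a toral pair for $G$ with $[\theta]\in B(G,\{\mu\})$. For every split orbit $O$,
\begin{equation}\label{eq:d}
0\le\la\nu,\omega_O\ra\le a_O,\qquad \la\nu,\omega_O\ra\equiv a_O-d_O\pmod\Z .
\end{equation}
If $A\to G$ is conjugate to a $\Qp$-rational embedding, then $d_O=0$ for all split $O$.

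(3) If $a_O\ge d_O$, there is a toral pair for $H$ with class in $B(H,\{\mu\})$ such that $O$ is the only split orbit and $\la\nu,\omega_O\ra=a_O-d_O$.
\end{lem}

\begin{proof}
(1) The group $\pi_1(H)_{\Gamma_p}$ is dual to the group of invariants in the weight lattice modulo the root lattice. The latter is generated by the $\omega_O$, because the root lattice is a permutation module and so has trivial $H^1$. Thus all $d_O$ vanish if and only if $c=0$.

(2) The inequalities come from the dominance of $\nu$ and from Lemma \ref{lem:ineq}. For the congruence, project to $H$. The isomorphism $\fG_H\to\fG_{H^*}$, $g\rtimes\tau\mapsto gu_\tau\rtimes\tau$, preserves toral pairs and Newton homomorphisms, and adds $c$ to $\kappa$ \cite[3.4, 4.18]{Kot97}. By (T), Lemma \ref{lem:cong} applies in $H^*$. It gives $\la\nu,\omega_O\ra\equiv\la\mu^\natural+c,\omega_O\ra\equiv a_O-d_O$. The last assertion follows by comparing this with Lemma \ref{lem:cong} for $G$.

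(3) Let $M\subset H^*$ be the standard Levi subgroup with simple roots $\Delta\setminus O$, and $T$ an elliptic maximal torus of $M$. Transport $\Delta$ to $T$ by conjugation in $M$. Choose $\lambda\in X_*(T)$ with image $\mu^\natural+c$. After adding a multiple of a coroot from $O$, we have $\la\lambda,\omega_O\ra=a_O-d_O$. The space $X_*(A)_\Q$ is spanned by the sum $\eta$ of the fundamental coweights attached to $O$, and $\bar\lambda$ is a non-negative multiple of $\eta$. So $\Delta$ is adapted to $(\theta_\lambda,T)$, and $O$ is the only split orbit. Transport this pair to $\fG_H$ and apply Lemma \ref{lem:ineq}.
\end{proof}

\begin{defn}
The factor $H$ is \emph{tight} if it is active, not quasi-split, and $a_O\le d_O$ whenever $d_O\neq0$.
\end{defn}

\begin{prop}\label{prop:tight}
(1) If $H$ is active and not quasi-split, there is an orbit $O$ with $0<d_O\le a_O$.

(2) $H$ is tight if and only if it is of Drinfeld, orthogonal or unitary type. A tight factor is of Drinfeld type if and only if $d_O\ne0$ for all $O$.
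\end{prop}

The proof is given in the appendix.

\section{Which admissible morphisms are special}\label{sec:special}

We return to a Shimura datum $(G,X)$. By (Q2) and Lemma \ref{lem:ineq}, every special morphism is admissible.

\subsection{The criterion for a maximal torus.}
In \cite{LR87} and \cite{Lee16}, a torus is first embedded in $G$ and is then moved by successive transfers. We use the same cohomological ingredients in a different order. We divide $\phi$ by $\psi_{T,\lambda}$ inside a toral subgerb, and the embedding of $T$ in $G$ appears only at the end.

\begin{thm}\label{thm:torus}
Let $\phi$ be admissible, $T$ a maximal $\Q$-torus of $I_\phi$, and $\fT=T(\Qb)\phi(\fQ)$. Fix a base adapted to the toral pair $(\phi\zeta_p,T_{\Qp})$. The following are equivalent.
\begin{itemize}\itemsep0pt
\item[(a)] $(\fT,\phi)$ is conjugate to $(\fG_{T'},\phi_{T',h'})$ for a special datum $(T',h')$.
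\item[(b)] $\fT(p)$ transfers to $G$.
\item[(c)] The embedding in $G_{\Qpb}$ of the maximal split subtorus of $T_{\Qp}$ is conjugate to one defined over $\Qp$.
\item[(d)] $d_O=0$ for every split orbit $O$.
\end{itemize}
\end{thm}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, and (c)$\Rightarrow$(d) is part of Lemma \ref{lem:d}(2). Assume (d). This condition is unchanged if we lift $\phi$ to $G'$ by Lemma \ref{lem:z} and replace $\fT$ by its preimage, and (a) descends from $G'$ to $G$. So we may assume that $G^{\der}$ is simply connected.

By \eqref{eq:d} and Proposition \ref{prop:lambda}, there is $\lambda\in X_*(T)\cap\{\mu\}$ whose average $\bar\lambda$ is the Newton homomorphism of $\phi\zeta_p$. By Lemma \ref{lem:infty}(1), $\lambda+\iota\lambda=w_X$. So (Q1) and (Q2) show that the $\Q$-homomorphisms $\phi^\Delta$ and $\psi_{T,\lambda}^\Delta$ from $Q$ to $T$ are equal. Write $\psi_{T,\lambda}(q)=t(q)\rtimes\bar q$, and put
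\[
s(q)=t(q)^{-1}\phi(q)\in\fT .
\]
As $\phi(q)$ acts on $T(\Qb)$ by $\bar q$, the map $s$ is a homomorphism. It is trivial on the kernel, so it is a section $\Gamma\to\fT$, and it defines a class $[s]\in H^1(\Q,G)$. By (A1) and the functoriality of $\psi_{T,\lambda}$, the image of $[s]$ in $H^1(\Q,G^{\ab})$ is trivial.

By Lemma \ref{lem:infty}(1), some $g_\infty\in G(\C)$ conjugates $(\fT(\infty),\phi\zeta_\infty,\lambda)$ to $(\fG_{T_h},\xi_h,\mu_h)$. The induced $\R$-isomorphism $T_\R\to T_h$ carries $\psi_{T,\lambda}\zeta_\infty$ to a $T_h(\C)$-conjugate of $\xi_h$, by (Q2). Hence $g_\infty$ conjugates $s|_{\Gamma_\infty}$ to a $T_h(\C)$-conjugate of the trivial section. Multiplying $g_\infty$ on the left by an element of $T_h(\C)$, we may assume that $g_\infty\, s|_{\Gamma_\infty}\,g_\infty^{-1}$ is the trivial section. We still have $\Int(g_\infty)\circ\lambda=\mu_h$.

By Lemma \ref{lem:coh}(1), there is now $g\in G(\Qb)$ such that $gsg^{-1}$ is the trivial section. Then $T'=gTg^{-1}$ is a $\Q$-torus of $G$, the isomorphism $\Int(g):T\to T'$ is defined over $\Q$, and $g\phi g^{-1}=\psi_{T',\lambda'}$ with $\lambda'=\Int(g)\circ\lambda$. Finally, $y=gg_\infty^{-1}$ commutes with $1\rtimes\iota$, so $y\in G(\R)$. The point $h'=\Int(y)\circ h$ of $X$ factors through $T'_\R$, and $\mu_{h'}=\lambda'$.
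\end{proof}

\begin{cor}\label{cor:special}
Let $\phi$ be an admissible morphism with values in a subgerb $\fJ$, and suppose that $\phi^\Delta$ is central in the kernel $I$ of $\fJ$. Then some maximal $\Q$-torus of ${}_\phi I$ satisfies (a) if and only if $\fJ(p)$ transfers to $G$. In particular, $\phi$ is special if and only if $\phi^\Delta$ is conjugate under $G(\Qpb)$ to a homomorphism defined over $\Qp$.
\end{cor}

\begin{proof}
If $T\subset{}_\phi I$ satisfies (a), then $\fJ(p)\supset\fT(p)$ contains a conjugate of the trivial section. Conversely, by weak approximation there is a maximal $\Q$-torus $T$ of ${}_\phi I$ which is elliptic in ${}_\phi I$ over $\Qp$. Its maximal $\Qp$-split subtorus lies in $Z(I)$. A conjugation which takes $\fJ(p)$ to some $\fG_H$ makes $Z(I)\to G$ rational over $\Qp$, so (c) holds.

For the last assertion take $I=\Cent_G(\phi^\Delta)$ and $\fJ=I(\Qb)\phi(\fQ)$. Then $\fJ(p)$ is the group of all $x\in\fG_G(p)$ such that $x\phi^\Delta(z)x^{-1}=\phi^\Delta(\bar x(z))$ for all $z\in Q(\Qpb)$. It contains a conjugate of the trivial section if and only if a conjugate of $\phi^\Delta$ is defined over $\Qp$. Moreover, $\phi$ is special if and only if some maximal torus of $I_\phi$ satisfies (a).
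\end{proof}

\subsection{A local-global principle for admissible morphisms.}
We now construct admissible morphisms from local data alone.

\begin{thm}\label{thm:exist}
Let $\fJ\subset\fG_G$ be a subgerb over $\Q$ with kernel $I$. Suppose that for every place $v$ there is a locally admissible morphism $\theta_v:\fG_v\to\fJ(v)$, and that $\theta_p^\Delta$ is central in $I$. Then there is an admissible morphism $\phi:\fQ\to\fJ$ such that $\phi^\Delta$ is central in $I$ and $\phi\zeta_p$ is $I(\Qpb)$-conjugate to $\theta_p$.
\end{thm}

\begin{proof}
We proceed in three steps.

I. \emph{Reductions.} Let $V$ consist of $p$, $\infty$ and the primes at which $G$ is not quasi-split. For $v\in V$, a maximal torus of ${}_{\theta_v}I$ gives a toral subgerb $\fT_v\subset\fJ(v)$ through which $\theta_v$ factors. Let $\fT\subset\fJ$ be given by Lemma \ref{lem:approx}. For $v\in V$, an $I(\Qvb)$-conjugate of $\theta_v$ has values in $\fT(v)$. For $\ell\notin V$, the subgerb $\fT(\ell)$ contains a conjugate of $\xi_\ell$ by (T). So it is enough to treat $\fT$. Indeed, $\phi^\Delta$ will be central in $I$ by (Q1), because $w_X$ and $\theta_p^\Delta$ factor through the $\Q$-subtorus $Z(I)^0$ of the kernel $T$ of $\fT$. Passing to the preimage of $\fT$ in $\fG_{G'}$ and lifting the $\theta_v$, we may also assume that $G^{\der}$ is simply connected.

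II. \emph{A morphism with the correct abelianization.} Put $\psi=\psi_{G^{\ab},\mu}$. The projection $\pr:\fT\to\fG_{G^{\ab}}$ is surjective, with kernel $\wt T(\Qb)$. By local admissibility, $\pr\circ\theta_v$ is conjugate to $\psi\zeta_v$. After conjugating $\theta_v$ by an element of $T(\Qvb)$, we have $\pr\circ\theta_v=\psi\zeta_v$.

By Lemma \ref{lem:infty}(1), $\iota$ acts by $-1$ on $X_*(\wt T)$. Hence $X_*(T)_\Q^\Gamma=X_*(G^{\ab})_\Q^\Gamma$. The pair $(\theta_\infty^\Delta,\theta_p^\Delta)$ therefore satisfies the condition of (Q1), because its image in $G^{\ab}$ does. We obtain $f:Q\to T$ with $f\zeta_v^\Delta=\theta_v^\Delta$ for all $v$, and $\pr\circ f=\psi^\Delta$.

Replace $\fQ$ by an algebraic quotient through which $f$ and $\psi$ factor. Choose continuous sections $\tau\mapsto q_\tau\in\fQ$ and $\tau\mapsto x_\tau\in\fT$ with $\pr(x_\tau)=\psi(q_\tau)$. Then
\[
(\tau,\tau')\longmapsto x_\tau x_{\tau'}x_{\tau\tau'}^{-1}\cdot f(q_\tau q_{\tau'}q_{\tau\tau'}^{-1})^{-1}
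\]
is a continuous $2$-cocycle with values in $\wt T(\Qb)$. Its class is the obstruction to the existence of a morphism $\phi:\fQ\to\fT$ with $\phi^\Delta=f$ and $\pr\circ\phi=\psi$. The gerb $\fQ(v)$ is generated by its kernel and the image of $\zeta_v$. So the formula $z\zeta_v(e)\mapsto f(z)\theta_v(e)$ defines such a morphism over $\Qv$, and the obstruction lies in $\ker^2(\Q,\wt T)$. This group is zero by Lemma \ref{lem:coh}(2). Hence $\phi$ exists, and it satisfies (A1).

III. \emph{The local conditions.} We have $\phi\zeta_v=a_v\theta_v$ with cocycles $a_v$ of $\Gamma_v$ in $\wt T$. By Lemma \ref{lem:coh}(2), after twisting $\phi$ by a cocycle of $\Gamma$ in $\wt T$, we may assume that $a_\infty$ and $a_p$ are coboundaries. Then $\phi\zeta_v$ is $T(\Qvb)$-conjugate to $\theta_v$ for $v=\infty,p$. For $v=\ell$, the cocycle $a_\ell$ has values in the derived group of $\Aut(\theta_\ell)\simeq G_{\Ql}$, which has trivial $H^1$. So $\phi\zeta_\ell$ is conjugate to $\xi_\ell$.
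\end{proof}

To detect non-special morphisms we want $I_\phi$ to be as small as possible. For this we use generic tori, as in \cite{PrR03}.

\begin{prop}\label{prop:generic}
Let $(\theta,T_p)$ be a toral pair for $G_{\Qp}$ with $[\theta]\in B(G,\{\mu\})$. There are an admissible morphism $\phi$ and a maximal $\Q$-torus $T\subset I_\phi$ such that $(\phi\zeta_p,T_{\Qp})$ is conjugate to $(\theta,T_p)$. They can be chosen so that $I_\phi$ and $T$ have the same image in each $\Q$-simple factor of $G^{\ad}$ to which $\nu_\theta$ projects non-trivially.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:approx} to $\fJ=\fG_G$ with the following local subgerbs. At $p$ take $T_p(\Qpb)\theta(\fG_p)$, and at $\infty$ take $\fG_{T_h}$. At each $\ell$ where $G$ is not quasi-split, take the gerb of any maximal $\Ql$-torus of $G$. Finally, for each conjugacy class $C$ of the Weyl group $W$, choose a further prime at which $G$ is split. There take the gerb of an unramified maximal torus on which Frobenius acts by an element of $C$; such a torus exists by (T). By (T) again, the resulting toral subgerb $\fT$ satisfies the hypothesis of Theorem \ref{thm:exist}. This gives $\phi$, and we let $T$ be the kernel of $\fT$.

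The intersection of $W$ with the image of $\Gamma$ in $\Aut(X_*(T))$ is a subgroup which meets every conjugacy class of $W$. So it is all of $W$. Let $S\subset T$ be the image of $\phi^\Delta$. The space $X_*(S)_\Q$ is $\Gamma$-stable and contains the Newton homomorphism $\nu$ of $\phi\zeta_p$. If a root $\alpha$ is non-zero on $\nu$, then this space contains $\nu-s_\alpha\nu$, hence $\alpha^\vee$ and all its $\Gamma$-conjugates. These span the coroot space of the $\Q$-simple factor containing $\alpha$. So no root of that factor is trivial on $S$, which means that none is a root of $I_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion is contained in Proposition \ref{prop:generic}. The Newton homomorphism $\bar\mu_h$ of $\phi_{T,h}\zeta_p$ is defined over $\Qp$. Conversely, let $\theta$ represent $[b]$, with $\nu_\theta$ defined over $\Qp$. Then $\theta$ has values in $\fG_M$ for $M=\Cent_G(\nu_\theta)$. Take $T_p$ elliptic in $\Aut(\theta)$. Its maximal split subtorus lies in $Z(M)$. So the pair $(\phi,T)$ of Proposition \ref{prop:generic} satisfies condition (c) of Theorem \ref{thm:torus}, and $\phi$ is special.
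\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(1).}
We first note two consequences of \eqref{eq:d}, for a toral pair with class in $B(G,\{\mu\})$ and a split orbit $O$ in the factor $H$. Let $\nu_H$ be the projection of $\nu$ to $H$.
\begin{itemize}\itemsep0pt
\item[(i)] If $H$ is quasi-split or not active, then $d_O=0$.
\item[(ii)] If $H$ is tight and $d_O\ne0$, then $\nu_H=0$.
\end{itemize}
For (i), use Lemma \ref{lem:d}(1) in the first case and $a_O=0$ in the second. For (ii), the number $a_O-\la\nu,\omega_O\ra$ lies in $[0,d_O]$ and is congruent to $d_O$ modulo $\Z$. So it equals $d_O\geq a_O$. Then $\la\nu,\omega_O\ra=0$, which forces the dominant vector $\nu_H$ to vanish. Note also that $\nu_H=0$ whenever $H$ is not active.

Suppose that each $\Q$-simple factor satisfies (I), (II) or (III), and let $\phi$ be admissible. Choose a maximal $\Q$-torus $T$ of $I_\phi$ which is elliptic in $I_\phi$ over $\Qp$. We verify condition (d) of Theorem \ref{thm:torus}. Assume that $O$ is a split orbit with $d_O\ne0$, lying in the factor $H$ of the $\Q$-simple factor $G_1$. By (i), $G_1$ satisfies (II) or (III), and $H$ is tight.

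We claim that $\nu$ has trivial projection to $G_1$. In case (III) this follows from (ii). In case (II), an active factor on which $\nu$ is non-zero would contain a split orbit $O_1$. We would have $d_{O_1}\neq0$ by Proposition \ref{prop:tight}(2), contrary to (ii). This proves the claim. By (Q1), $\phi^\Delta$ then has trivial projection to $G_1$, so $I_\phi$ maps onto $G_1$ over $\Qb$. The maximal split subtorus of $T_{\Qp}$ is central in $I_\phi$, and hence has trivial image in $G_1$. This contradicts the assumption that $O$ is split. So $\phi$ is special.

Conversely, suppose that $G_1$ satisfies none of (I), (II), (III). We construct a toral pair for $G^{\ad}_{\Qp}$, with class in $B(G^{\ad},\{\mu\})$, such that
\begin{equation}\label{eq:bad}
\nu\text{ is non-zero on }G_1,\quad\text{and some split orbit $O$ in $G_1$ has }d_O\ne0 .
\end{equation}
We specify it on one or two factors. On every other factor $H$ we take any toral pair with class in $B(H,\{\mu\})$.

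If $G_1$ has an active factor which is neither quasi-split nor tight, that factor has an orbit with $a_O>d_O>0$. Then Lemma \ref{lem:d}(3) gives \eqref{eq:bad}.

Otherwise each active factor of $G_1$ is quasi-split or tight. Since (I), (II) and (III) all fail, some active factor is tight, some active factor is not of Drinfeld type, and there are at least two active factors. We can therefore choose distinct active factors $H_1$ and $H_2$, with $H_1$ tight and $H_2$ not of Drinfeld type. By Proposition \ref{prop:tight}, $H_1$ has an orbit $O$ with $0<d_O\le a_O$, and $H_2$ has an orbit $O_2$ with $d_{O_2}=0<a_{O_2}$. Apply Lemma \ref{lem:d}(3) to $O$ and to $O_2$. The pair on $H_1$ makes $O$ split, and the pair on $H_2$ has $\nu\ne0$. So \eqref{eq:bad} holds again.

As $B(G,\{\mu\})=B(G^{\ad},\{\mu\})$, the pair lifts to a toral pair for $G_{\Qp}$ with class in $B(G,\{\mu\})$. Let $(\phi,T)$ be given by Proposition \ref{prop:generic}. All maximal tori of $I_\phi$ have the same image in $G_1$ as $T$. By \eqref{eq:bad}, condition (d) of Theorem \ref{thm:torus} fails for each of them. So $\phi$ is not special. \qed

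\section{Admissible pairs and Kottwitz triples}\label{sec:pairs}

\subsection{Stable classes of admissible pairs.}
Let $\theta:\fG_p\to\fG_G(p)$ be a morphism and $\epsilon\in\Aut(\theta)(\Qp)$. Conjugate $\theta$ to an unramified morphism, given by $b$, so that $\epsilon\in J_b(\Qp)\subset G(L)$. We say that $\epsilon$ has \emph{level $n$} for $\theta$ if
\[
\epsilon^{-1}(b\sigma)^n=c^{-1}\sigma^nc\quad\text{for some }c\in G(L).
\]
Then $\delta=cb\sigma(c)^{-1}$ lies in $G(L_n)$, and $c\epsilon c^{-1}=\Nm_n\delta:=\delta\sigma(\delta)\cdots\sigma^{n-1}(\delta)$. Conversely, $\Nm_n\delta\in J_\delta(\Qp)$ has level $n$ for every $\delta\in G(L_n)$.

An \emph{admissible pair of level $n$} consists of an admissible morphism $\phi$ and an element $\epsilon\in I_\phi(\Q)$ which has level $n$ for $\phi\zeta_p$. As usual, $n$ is a multiple of the residue degree at $p$ of the reflex field. This is the definition of \cite{LR87} and \cite{Lee16}. Indeed, let $\wt\bK_p\subset G(L)$ be the parahoric subgroup attached to $\bK_p$. By Lang's theorem, $\epsilon$ has level $n$ if and only if $\epsilon^{-1}(b\sigma)^n$ has a fixed point on $G(L)/\wt\bK_p$ (cf.\ \cite[1.4.9]{Kot84}), and the condition imposed there away from $p$ is automatic. The element $\epsilon$ is semisimple, since $I_{\phi,\R}\subset\Aut(\phi\zeta_\infty)$ is compact modulo the center of $G$.

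For $\epsilon$ in a torus $T$ over $\Qpb$, define $\nu_\epsilon\in X_*(T)_\Q$ by $\la\nu_\epsilon,\chi\ra=\mathrm{val}_p\,\chi(\epsilon)$. If $T$ is a maximal torus of $G$, this is central in $\Cent_G(\epsilon)^0$, because the roots of that group are trivial on $\epsilon$.

\begin{lem}\label{lem:level}
A semisimple element $\epsilon\in J_b(\Qp)$ has level $n$ if and only if
\[
n\nu_b=\nu_\epsilon\qquad\text{and}\qquad w_G(\epsilon)\equiv\sum_{i=0}^{n-1}\sigma^iw_G(b)\pmod{\sigma^n-1}.
\]
\end{lem}

\begin{proof}
Write $\epsilon^{-1}(b\sigma)^n=b'\sigma^n$. As $\epsilon$ commutes with $b\sigma$, the isocrystal attached to any representation of $G$ decomposes according to the valuations of the eigenvalues of $\epsilon$. It follows that the Newton homomorphism of $b'\sigma^n$ is $n\nu_b-\nu_\epsilon$ (cf.\ \cite[Lemma 5.15]{LR87}). The two conditions thus say that both invariants of the class of $b'$ in $B(G_{L_n})$ vanish.
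\end{proof}

\begin{defn}
A \emph{stable class} is a $G(\Qb)$-conjugacy class of pairs $(\epsilon,\fJ)$, where $\epsilon\in G(\Qb)$ is semisimple and $\fJ\subset\fG_G$ is a subgerb with kernel $I=\Cent_G(\epsilon)^0$ which centralizes $\epsilon$. Stable classes over $\Qv$ are defined in the same way.
\end{defn}

A semisimple $\gamma_0\in G(\Q)$ has the stable class $(\gamma_0,\fG_I)$, and this recovers stable conjugacy in the sense of \cite{Kot82}. If $G^{\der}$ is simply connected, then $\fJ$ is the full centralizer of $\epsilon$ in $\fG_G$. A stable class is then just a $\Gamma$-stable semisimple conjugacy class in $G(\Qb)$.

The stable class of an admissible pair $(\phi,\epsilon)$ is given by $\fJ=I(\Qb)\phi(\fQ)$. By Lemma \ref{lem:level} and (Q1), $\phi^\Delta$ is central in $I$, and it is determined by $(\epsilon,\fJ)$ and $n$. In the same way, $\delta\in G(L_n)$ with semisimple norm defines a stable class over $\Qp$, by means of $\Nm_n\delta\in J_\delta(\Qp)$. We call this class the \emph{norm} of $\delta$.

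A stable class occurs in $G(\Qv)$ if and only if $\fJ(v)$ transfers to $G$. It is \emph{elliptic over $\R$} if it occurs in an elliptic maximal torus of $G_\R$. By Lemma \ref{lem:infty}(1), this is equivalent to the existence of a locally admissible morphism $\fG_\infty\to\fJ(\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:A}(1) and (2)]
The assertions of (1) about morphisms were proved in Section \ref{sec:special}. For an admissible pair, every maximal torus of ${}_\phi I$ contains $\epsilon$, and every maximal torus of $I_\phi$ containing $\epsilon$ lies in ${}_\phi I$. So the assertion about pairs is Corollary \ref{cor:special}.

The conditions in (2) say that there are locally admissible morphisms $\theta_v:\fG_v\to\fJ(v)$ for all $v$, such that $\epsilon$ has level $n$ for $\theta_p$. They are necessary, as we can take $\theta_v=\phi\zeta_v$. If they hold, then $\theta_p^\Delta=-\nu_\epsilon/n$ is central in $I$ by Lemma \ref{lem:level}. Theorem \ref{thm:exist} gives an admissible $\phi:\fQ\to\fJ$ with $\phi\zeta_p$ conjugate to $\theta_p$ under $I(\Qpb)$. Then $(\phi,\epsilon)$ is an admissible pair of level $n$.
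\end{proof}

\begin{cor}\label{cor:star}
Let $\gamma_0\in G(\Q)$ be semisimple and elliptic over $\R$. Its stable class is that of an admissible pair of level $n$ if and only if there are a stable conjugate $\gamma\in G(\Q)$ of $\gamma_0$, a maximal $\Q$-torus $T$ of $G$ containing $\gamma$, and $\lambda\in X_*(T)\cap\{\mu\}$ such that
\[
\nu_\gamma=n\bar\lambda\qquad\text{and}\qquad w_G(\gamma)\equiv\sum_{i=0}^{n-1}\sigma^i\lambda\pmod{\sigma^n-1}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:level}, the two relations say that $\gamma$ has level $n$ for $\theta_\lambda$. If they hold, apply Lemma \ref{lem:ineq} and Theorem \ref{thm:A}(2). Conversely, an admissible pair in the class of $\gamma_0$ is conjugate to a nested pair $(\phi_{T,h},\gamma)$ by Theorem \ref{thm:A}(1), and we take $\lambda=\mu_h$.
\end{proof}

\begin{rem}
For an admissible pair, normalized so that $b=\delta$ and $\epsilon=\Nm_n\delta$, we have $\epsilon^{-t}(\delta\sigma)^{nt}=\sigma^{nt}$. Any given point of $G(L)/\wt\bK_p$ is fixed by $\sigma^{nt}$ for suitable $t\ge1$. So, as soon as $X(\{\mu\},\delta)_{\bK_p}\neq\emptyset$, some $(\phi,\epsilon^t)$ is $\bK_p$-effective in the sense of \cite{Lee16}. This holds for every parahoric $\bK_p$.
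\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Suppose that all active factors are quasi-split. By observation (i) in the proof of Theorem \ref{thm:B}(1), every maximal torus of every $I_\phi$ satisfies condition (d) of Theorem \ref{thm:torus}. Applying this to a torus containing $\epsilon$, we see that $(\phi,\epsilon)$ is conjugate to a nested pair.

Suppose that some active factor is not quasi-split. By Proposition \ref{prop:tight}(1), Lemma \ref{lem:d}(3) and Proposition \ref{prop:generic}, there are an admissible $\phi$ and a maximal torus $T\subset I_\phi$ for which (d) fails. Let $\nu$ be the Newton homomorphism of $\phi\zeta_p$. By its definition \cite[4.3]{Kot85}, $(n\nu)(p)\in T(\Qp)$ has level $n$ for all sufficiently divisible $n$. The closure of $T(\Q)$ in $T(\Qp)$ is open of finite index \cite[\S7.3]{PR94}, so it contains $(n\nu)(p)$ for such $n$. By Lemma \ref{lem:level}, having level $n$ is an open condition on $T(\Qp)$. Hence there is a regular $\epsilon\in T(\Q)$ of level $n$. The only maximal torus containing $\epsilon$ is $T$, so $(\phi,\epsilon)$ is not conjugate to a nested pair.
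\end{proof}

\subsection{Criterion for a Kottwitz parameter to come from an admissible pair.}
Fix $(\epsilon,\fJ)$ and $n$. Consider families $(\theta_v)_v$ of $I(\Qvb)$-conjugacy classes of locally admissible morphisms $\fG_v\to\fJ(v)$ such that $\epsilon$ has level $n$ for $\theta_p$. If such a family exists, Theorem \ref{thm:A}(2) provides an admissible pair $(\phi_1,\epsilon)$ of level $n$ with $\phi_1:\fQ\to\fJ$. Put $I_1={}_{\phi_1}I$. By Lemma \ref{lem:level}, $\theta_v$ and $\phi_1\zeta_v$ agree on the kernel. So
\[
\theta_v=a_v\cdot\phi_1\zeta_v,\qquad a_v\in H^1(\Qv,I_1),
\]
and $a_\infty=1$ by Lemma \ref{lem:infty}(2). We call the family a \emph{Kottwitz parameter of level $n$} if $a_v=1$ for almost all $v$. Any other choice of $\phi_1$ is a twist by a class in $H^1(\Q,I_1)$, so this condition does not depend on $\phi_1$. An admissible pair $(\phi,\epsilon)$ of level $n$ with $\phi:\fQ\to\fJ$ has the parameter $(\phi\zeta_v)_v$. For $\epsilon\in G(\Q)$, such parameters are used in \cite[\S1.6]{KSZ}.

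Let $\mathfrak a_v$ be the augmentation ideal of $\Z[\Gamma_v]$, and put
\[
\Lambda=\pi_1(\wt I)=\ker(\pi_1(I)\to\pi_1(G)),\qquad \Lambda_v=\Lambda\cap\mathfrak a_v\pi_1(I),\qquad \mathcal E=\Lambda\Big/\sum_v\Lambda_v .
\]
By Chebotarev's theorem the $\Gamma_v$ generate every finite quotient of $\Gamma$, so $\mathcal E$ is a quotient of $\Lambda_\Gamma$.

For finite $v$, regard $a_v$ as an element of $\pi_1(I)_{\Gamma_v}$. The morphisms $\theta_v$ and $\phi_1\zeta_v$ are conjugate under $G(\Qvb)$; for $v=p$ this is because they have the same $\nu$ and $\kappa$. So $a_v$ becomes trivial in $H^1(\Qv,\Aut(\phi_1\zeta_v))$, and hence in $\pi_1(G)_{\Gamma_v}$. It therefore lifts to an element $k_v\in\Lambda$, which is unique modulo $\Lambda_v$. We take $k_v=0$ if $a_v=1$. The \emph{Kottwitz invariant} of the parameter is
\[
\alpha=\sum_{v\ne\infty}k_v\in\mathcal E .
\]

\begin{lem}\label{lem:twist}
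For $a\in H^1(\Q,I_1)$, the twist $a\phi_1$ is admissible if and only if $a$ comes from $H^1(\Q,\wt I_1)$ and is trivial in $H^1(\R,I_1)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:z}(1) and the equality $G(\Qb)=Z(G)(\Qb)\rho(\wt G(\Qb))$, condition (A1) holds if and only if a conjugate of $a\phi_1$ by a central element is $\equiv\phi_1$. Such a conjugation changes the cocycle $a$ by a coboundary. If $a\phi_1=\rho(c)\phi_1$, then $c$ maps the pro-torus $Q$ to the finite group $\ker\rho$, so $c$ is trivial on $Q$. It is then a cocycle of $\Gamma$ in $\wt I_1$ which lifts $a$. Thus (A1) is equivalent to the first condition on $a$. By Lemma \ref{lem:infty}(2), local admissibility at $\infty$ is equivalent to the second.

Let $v$ be finite and $J=\Aut(\phi_1\zeta_v)$. The group $\wt J$ is a form of a Levi subgroup of $\wt G$. Its fundamental group has a Galois-stable basis, given by the simple coroots outside the Levi subgroup. So its coinvariants are torsion-free, and $H^1(\Qv,\wt J)=1$. Hence, if $a$ comes from $\wt I_1$, then $a\phi_1\zeta_v$ is conjugate to $\phi_1\zeta_v$.
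\end{proof}

\begin{thm}\label{thm:kottwitz}
The invariant $\alpha$ does not depend on $\phi_1$. A Kottwitz parameter of level $n$ is that of an admissible pair $(\phi,\epsilon)$ if and only if $\alpha=0$. In that case the morphisms $\phi:\fQ\to\fJ$ which give rise to it form exactly
\[
\big|\ker\big(\ker^1(\Q,I^*)\to H^1_{\ab}(\Q,G)\big)\big|
\]
conjugacy classes under $I(\Qb)$.
\end{thm}

\begin{proof}
Suppose that the parameter is that of $a\phi_1$. By Lemma \ref{lem:twist}, $a$ lifts to $\tilde a\in H^1(\Q,\wt I_1)$. By \eqref{eq:kot}, the local invariants of $\tilde a$ have sum zero in $\Lambda_\Gamma$. Those at the finite places may serve as the $k_v$. The one at $\infty$ is represented by an element of $\Lambda_\infty$, since $a_\infty=1$. So $\alpha=0$. As the local invariants are additive under twisting, this also shows that $\alpha$ does not depend on $\phi_1$.

Conversely, suppose that $\alpha=0$. After modifying finitely many $k_v$ by elements of $\Lambda_v$, we find $k_\infty\in\Lambda_\infty$ with $\sum_vk_v=0$ in $\Lambda$. For finite $v$, the kernel of $\Lambda_{\Gamma_v}\to\pi_1(I)_{\Gamma_v}$ is finite. So $k_v$ is torsion in $\Lambda_{\Gamma_v}$, and defines a class $\tilde a_v\in H^1(\Qv,\wt I_1)$ lifting $a_v$.

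At $\infty$, write $k_\infty=(1-\iota)y$ with $y\in\pi_1(I)$. Choose a maximal $\R$-torus $T$ of $I_1$, and lift $y$ to $\tilde y\in X_*(T)$. The element $(1-\iota)\tilde y$ has trivial image in $\pi_1(G)$, so it lies in $X_*(\wt T)$. By the Tate--Nakayama isomorphism it defines a class in $H^1(\R,\wt T)$ which becomes trivial in $H^1(\R,T)$. The image $\tilde a_\infty\in H^1(\R,\wt I_1)$ of this class has invariant $k_\infty$ and is trivial in $H^1(\R,I_1)$.

By \eqref{eq:kot}, the family $(\tilde a_v)$ comes from a class $\tilde a\in H^1(\Q,\wt I_1)$. By Lemma \ref{lem:twist}, $\phi=\rho(\tilde a)\phi_1$ is admissible. Its localizations are the $\theta_v$, so $(\phi,\epsilon)$ is an admissible pair of level $n$ with the given parameter.

For the count, take this $\phi$ as $\phi_1$. By Lemma \ref{lem:twist}, we must count the elements of $\ker^1(\Q,I_1)$ which come from $H^1(\Q,\wt I_1)$. The crossed module $\wt I_1\to I_1$ is quasi-isomorphic to $Z(\wt G)\to Z(G)$. This gives an exact sequence
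\[
H^1(\Q,\wt I_1)\longrightarrow H^1(\Q,I_1)\longrightarrow H^1_{\ab}(\Q,G),
\]
whose last map factors through $H^1_{\ab}(\Q,I_1)=H^1_{\ab}(\Q,I^*)$ \cite[\S3]{Bor98}. Abelianization identifies both $\ker^1(\Q,I_1)$ and $\ker^1(\Q,I^*)$ with the group of locally trivial classes in $H^1_{\ab}(\Q,I^*)$ \cite[\S5]{Bor98}. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
It remains to translate Theorem \ref{thm:kottwitz} into the language of triples. Let $G^{\der}$ be simply connected and $\epsilon=\gamma_0\in G(\Q)$, so that $\fJ=\fG_I$. The class of $\theta_\ell=g^{-1}\xi_\ell g$ corresponds to the $G(\Ql)$-conjugacy class of $\gamma_\ell=g\gamma_0g^{-1}$. The class of $\theta_p$ is an element $[b]\in B(I)$ with $\gamma_0^{-1}(b\sigma)^n=c^{-1}\sigma^nc$. It corresponds to the $\sigma$-conjugacy class of $\delta=cb\sigma(c)^{-1}$ in $G(L_n)$, as in \cite[\S2]{Kot90}. For an admissible pair, $(\gamma_0;(\gamma_\ell),\delta)$ is by construction its usual triple. In particular, $[\delta]\in B(G,\{\mu\})$ is a necessary condition.

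Now let a triple with $[\delta]\in B(G,\{\mu\})$ be given. By Theorem \ref{thm:A}(1) and (2), after replacing $\gamma_0$ by a stable conjugate, we may take $\phi_1=\phi_{T,h}$ with $\gamma_0\in T(\Q)$. This replacement changes neither the equivalence class of the triple nor its Kottwitz invariant (\cite[\S2]{Kot90}, \cite[\S1.7]{KSZ}). Now $\phi_1\zeta_\ell$ is $T(\overline{\Q}_\ell)$-conjugate to $\xi_\ell$. Since $\gamma\in G(\A_f^p)$, we have $a_\ell=1$ for almost all $\ell$ \cite[Prop.~7.1]{Kot86}. So the triple defines a Kottwitz parameter.

The group $\mathcal E$ is the character group of Kottwitz's group
\[
\mathfrak K(I/\Q)=\Big(\bigcap_vZ(\widehat I)^{\Gamma_v}Z(\widehat G)\Big)\Big/Z(\widehat G).
\]
With our signs, the invariant of the triple is the class of $\sum_v\beta_v$. Here $\beta_\ell,\beta_p,\beta_\infty\in\pi_1(I)$ lift the class of $\theta_\ell$, the element $\kappa_I(b)$ and $-\mu_h$, and have images $0$, $\mu$ and $-\mu$ in $\pi_1(G)$. We have $\kappa_I(b)=\mu_h+a_p$. So we may take $\beta_\ell=k_\ell$, $\beta_p=\mu_h+k_p$ and $\beta_\infty=-\mu_h$, and the sum is $\alpha$. Finally, $H^1_{\ab}(\Q,G)=H^1(\Q,G^{\ab})$. As $I$ is the full centralizer of $\gamma_0$, the $I(\Qb)$-conjugacy classes of morphisms $\phi$ correspond to the conjugacy classes of pairs.
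\end{proof}

\appendix

\section{Classification of tight factors}

We prove Proposition \ref{prop:tight}. Let $H=\Res_{F/\Qp}H_0$ be active and not quasi-split, so that $c\ne0$. Let $O$ be an orbit with $d_O\ne0$, and put $O'=-w_0O$, where $w_0$ is the longest element of the Weyl group. As $\omega_{O'}\equiv-\omega_O$ modulo the root lattice, we have $d_O+d_{O'}=1$. On the other hand,
\[
a_O+a_{O'}=\la\mu-w_0\mu,\omega_O\ra .
\]
The vector $\mu-w_0\mu$ is dominant and lies in the coroot lattice. So it has positive integer coefficients on each geometric simple factor where $\mu$ is non-trivial. Hence $a_O+a_{O'}\ge1$, and this proves (1).

If $H$ is tight, then equality holds. It follows that $\mu$ is non-trivial on exactly one geometric simple factor, that $O$ meets this factor in a single node, and that $a_O=d_O$. We may therefore assume that $\mu$ is a minuscule fundamental coweight of $H_0$, and work with the diagram of $H_0$ and the action of $\Gal(\Qpb/F)$ on it. Let $\Sigma$ be the union of the orbits with $d_O\ne0$. Then $H$ is tight if and only if every $j\in\Sigma$ is a fixed node with $a_j=d_j$. In particular, tightness requires $a_j<1$ for all $j\in\Sigma$. We use the numbering and the tables of \cite{Bou68}.

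\smallskip\noindent\emph{Inner type $A_{N-1}$.} Here $\mu=\omega_i^\vee$ and $a_j=\min(i,j)-ij/N$. We have $1\in\Sigma$, and $a_1=d_1$ if and only if $c=-\mu^\natural$. Assume this. Then $a_j\equiv d_j$ for all $j$, and $\Sigma=\{j: N\nmid ij\}$.

If $i=1$ or $N-1$, then $0<a_j<1$ for all $j$. So $H$ is tight and $\Sigma$ is the whole diagram. This is the Drinfeld type, since $c=-\mu^\natural$ says that the $\sigma$-centralizer of the basic class is the quasi-split form.

Suppose that $2\le i\le N-2$. Since $a_j+a_{N-j}=\min(i,j,N-i,N-j)$, tightness forces $\Sigma\subset\{1,N-1\}$. From $2\notin\Sigma$ we get $N=2i$. Then $3\in\Sigma$, so $N=4$. In that case $\Sigma=\{1,3\}$ and $a_1=a_3=\frac12$, so $H$ is tight. This is the orthogonal type in dimension $6$.

\smallskip\noindent\emph{Outer type $A_{N-1}$, $N\geq3$.} As $c\ne0$, the number $N$ is even and $c$ is the class of $\omega_1^\vee$. Then $\Sigma=\{N/2\}$, $d_{N/2}=\frac12$ and $a_{N/2}=\frac12\min(i,N-i)$. So $H$ is tight exactly for $i=1$ and $i=N-1$. This is the unitary type.

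\smallskip\noindent\emph{Type $B_m$, $m\ge2$.} Both $c$ and $\mu$ are given by $\omega_1^\vee$. Then $\Sigma=\{m\}$ and $a_m=d_m=\frac12$. So $H$ is tight, and of orthogonal type.

\smallskip\noindent\emph{Type $C_m$, $m\ge3$.} Both $c$ and $\mu$ are given by $\omega_m^\vee$. Then $3\in\Sigma$ and $a_3=\frac32$, so $H$ is not tight.

\smallskip\noindent\emph{Type $D_m$, $m\ge4$.} Triality forms have $c=0$ and do not occur. Suppose first that $c$ is the class of $\omega_1^\vee$. As $c\ne0$, the type is inner. These are the non-quasi-split groups of quadratic spaces, and $\Sigma=\{m-1,m\}$. For $\mu=\omega_1^\vee$ we have $a_{m-1}=a_m=\frac12$, so $H$ is tight and of orthogonal type. For $\mu=\omega_j^\vee$ with $j\in\{m-1,m\}$ we have $a_j=m/4\ge1$, so $H$ is not tight.

Suppose now that $c$ is the class of $\omega_{m-1}^\vee$ or $\omega_m^\vee$. If $m\ge5$, then $3\in\Sigma$ and $a_3\in\{1,\frac32\}$, so $H$ is not tight. If $m=4$ and the type is inner, a renumbering of the nodes brings us back to the previous case. If $m=4$ and the type is outer, the orbit $\{3,4\}$ has $d_O=\frac12$ and is not a single node, so $H$ is not tight.

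\smallskip\noindent\emph{Types $E_6$ and $E_7$.} For $E_6$, the condition $c\ne0$ forces the inner type. Then $3\in\Sigma$ and $a_3\in\{\frac43,\frac53\}$. For $E_7$ we have $7\in\Sigma$ and $a_7=\frac32$. Neither is tight.

\smallskip
The remaining types have no non-zero minuscule coweight. Among the tight cases, $\Sigma$ is the whole diagram only for the Drinfeld type. This proves (2). \qed

\begin{thebibliography}{KMS22}\small

\bibitem[Bor98]{Bor98} M.~Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. 132 (1998), no.~626.

\bibitem[Bou68]{Bou68} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Ch. IV--VI}, Hermann, 1968.

\bibitem[Cha00]{Cha00} C.-L.~Chai, Newton polygons as lattice points, \emph{Amer. J. Math.} 122 (2000).

\bibitem[CH25]{CH25} J.~Chi and T.~Haines, On the cohomology of simple Shimura varieties with non quasi-split local groups, arXiv:2501.12127.

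\bibitem[He16]{He16} X.~He, Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem[HN18]{HN18} X.~He and S.~Nie, On the acceptable elements, \emph{Int. Math. Res. Not.} (2018).

\bibitem[Kis17]{Kis17} M.~Kisin, Mod $p$ points on Shimura varieties of abelian type, \emph{J. Amer. Math. Soc.} 30 (2017).

\bibitem[KMS22]{KMS22} M.~Kisin, K.~Madapusi Pera and S.~W.~Shin, Honda--Tate theory for Shimura varieties, \emph{Duke Math. J.} 171 (2022), 1559--1614.

\bibitem[KSZ]{KSZ} M.~Kisin, S.~W.~Shin and Y.~Zhu, \emph{The stable trace formula for Shimura varieties of abelian type}, arXiv:2110.05381.

\bibitem[Kot82]{Kot82} R.~Kottwitz, Rational conjugacy classes in reductive groups, \emph{Duke Math. J.} 49 (1982).

\bibitem[Kot84]{Kot84} R.~Kottwitz, Shimura varieties and twisted orbital integrals, \emph{Math. Ann.} 269 (1984).

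\bibitem[Kot85]{Kot85} R.~Kottwitz, Isocrystals with additional structure, \emph{Compositio Math.} 56 (1985).

\bibitem[Kot86]{Kot86} R.~Kottwitz, Stable trace formula: elliptic singular terms, \emph{Math. Ann.} 275 (1986).

\bibitem[Kot90]{Kot90} R.~Kottwitz, Shimura varieties and $\lambda$-adic representations, in \emph{Automorphic forms, Shimura varieties, and $L$-functions, I}, Academic Press, 1990.

\bibitem[Kot97]{Kot97} R.~Kottwitz, Isocrystals with additional structure II, \emph{Compositio Math.} 109 (1997).

\bibitem[Kot14]{Kot14} R.~Kottwitz, $B(G)$ for all local and global fields, arXiv:1401.5728.

\bibitem[LR87]{LR87} R.~P.~Langlands and M.~Rapoport, Shimuravariet\"aten und Gerben, \emph{J. Reine Angew. Math.} 378 (1987), 113--220; English translation, arXiv:2504.18119.

\bibitem[Lee16]{Lee16} D.~U.~Lee, Admissible morphisms for Shimura varieties with parahoric levels, arXiv:1603.04831.

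\bibitem[Lee18]{Lee18} D.~U.~Lee, Galois gerbs and Lefschetz number formula for Shimura varieties of Hodge type, arXiv:1801.03057.

\bibitem[PR94]{PR94} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PrR03]{PrR03} G.~Prasad and A.~Rapinchuk, Existence of irreducible $\R$-regular elements in Zariski-dense subgroups, \emph{Math. Res. Lett.} 10 (2003).

\bibitem[Rap05]{Rap05} M.~Rapoport, A guide to the reduction modulo $p$ of Shimura varieties, \emph{Ast\'erisque} 298 (2005), 271--318.

\bibitem[Rei97]{Rei97} H.~Reimann, \emph{The semi-simple zeta function of quaternionic Shimura varieties}, Lecture Notes in Math. 1657, Springer, 1997.

\bibitem[SW26]{SW26} X.~Shen and P.~Wu, On $p$-adic uniformization of Shimura varieties, arXiv:2611.40550.

\bibitem[vH24]{vH24} P.~van Hoften, Mod $p$ points on Shimura varieties of parahoric level (with an appendix by R.~Zhou), arXiv:2010.10496.

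\bibitem[Zho20]{Zho20} R.~Zhou, Mod $p$ isogeny classes on Shimura varieties with parahoric level structure, \emph{Duke Math. J.} 169 (2020), 2937--3031.

\end{thebibliography}

\end{document}
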